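\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\trans}{^\top}
\newcommand{\Sc}{\overline{S}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
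\let\epsilon\varepsilon

\begin{document}
\title{Small multiplicities are generically realisable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 15A18, 15A29, 15B10, 15B57}
\keywords{Inverse eigenvalue problem; Generic realisability; Minimum degree;
Strong spectral property; Join of graphs}

\begin{abstract}
Let $G$ be a connected graph of order $n$ and minimum degree $\delta$. We prove
that a multiset of $n$ real numbers is generically realisable for $G$, with the
strong spectral property, if it has more than $n-\delta$ distinct elements, or if
none of its multiplicities exceeds $\sqrt{\delta}/10$. The first bound is sharp for
all $n$ and $\delta$, and the second is sharp up to the constant for matrices with
the strong spectral property. Upper bounds on the minimum number of distinct
eigenvalues of graphs and of their joins follow.
\end{abstract}

\maketitle

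\section{Introduction}

For a simple graph $G$ on $n$ vertices, write $S(G)$ for the set of real symmetric
$n\times n$ matrices whose nonzero off-diagonal entries occur exactly at the edges
of $G$. The \emph{inverse eigenvalue problem for graphs} asks which multisets are
spectra of matrices in $S(G)$. To combine solutions of this problem, for instance
across a join, one also needs to control the eigenvectors.

Levene, Oblak and \v Smigoc~\cite{LOS1} introduced the following notion for this
purpose. Let $G$ be connected, let $\sigma$ be a multiset of $n$ real numbers, and
let $D$ be a diagonal matrix with spectrum $\sigma$. Then $\sigma$ is
\emph{generically realisable for $G$} if each finite set
$\mc Y\subseteq\R^n\setminus\{\0\}$ admits an orthogonal matrix $U$ such that
$UDU\trans\in S(G)$ and all the vectors $U\yy$, $\yy\in\mc Y$, are
\emph{nowhere-zero}, that is, have no zero entry. For a graph $G$ with components
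$G_1,\dots,G_k$, a non-negative integer matrix $V$ \emph{fits} $G$ if its column
sums are $|G_1|,\dots,|G_k|$. It is a \emph{generically realisable multiplicity
matrix} for $G$ if, for each $i$, every multiset whose ordered multiplicities are
given by column $i$ is generically realisable for $G_i$.

Monfared and Shader~\cite{MS} showed that a connected graph realises any set of
distinct eigenvalues with a nowhere-zero eigenbasis. The main theorem
of~\cite{LOS2} strengthens this.

\begin{theorem}[{\cite[Theorem~2.5]{LOS2}}]\label{thm:LOS}
A matrix with entries in $\{0,1\}$ that fits a graph $G$ is a generically
realisable multiplicity matrix for $G$.
\end{theorem}

This theorem underlies the later work on joins in~\cite{Bordering,LOS3}, and
related genericity conditions on eigenspaces are used in~\cite{Liberation}. It does
not allow a repeated eigenvalue within a component. Repeated eigenvalues have been
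treated for special graphs: notably, every multiset with at least two distinct
elements is generically realisable for the complete graph of the appropriate
order~\cite{LOS1}.

For general graphs, the closest results we know of concern a single multiple
eigenvalue, and do not prescribe the rest of the spectrum. The first is due to
Lov\'asz, Saks and Schrijver.

\begin{theorem}[\cite{LSS}]\label{thm:LSS}
Let $1\le d<n$, and let $G$ be an $(n-d)$-connected graph of order $n$. There are
vectors $\vv_i\in\R^d$, $i\in V(G)$, any $d$ of which are linearly independent,
such that $\vv_i\trans\vv_j=0$ whenever $i$ and $j$ are distinct and non-adjacent.
\end{theorem}

Recently Hall~\cite{Hall} settled the Delta Conjecture by showing that $S(G)$
always contains a positive semidefinite matrix with the Strong Arnold Property whose
nullity is at least the minimum degree $\delta(G)$.

Our matrices will have the \emph{strong spectral property} (\emph{SSP})
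of~\cite{SSP}, which implies the Strong Arnold Property. A symmetric matrix $A$ has
the SSP if no nonzero symmetric matrix $X$ with $A\circ X=I\circ X=0$ commutes with
$A$; here $\circ$ is the entrywise product. The SSP allows edges to be added without
changing the spectrum.

\begin{theorem}[{\cite[Theorem~10]{SSP}}]\label{thm:ssp}
If $G'$ is a spanning subgraph of $G$ and $A\in S(G')$ has the SSP, then every
neighbourhood of $A$ contains a matrix in $S(G)$ that has the SSP and the same
spectrum as $A$.
\end{theorem}

We say that $\sigma$ is generically realisable \emph{with the SSP} if the matrix
$UDU\trans$ in the definition can always be chosen to have the SSP. The main result
of this paper, Theorem~\ref{thm:main}, states that a multiset of size $n\ge2$ with
multiplicities $m_1,\dots,m_r\ge1$ is generically realisable with the SSP for a
connected graph $G$ of order $n$ whenever
\[
\sum_{j=1}^r(m_j-1)<\delta(G)\qquad\text{or}\qquad
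\max_j m_j\le\frac{\sqrt{\delta(G)}}{10}.
\]
There is no restriction on the values of the eigenvalues or on their order.

The first condition contains Theorem~\ref{thm:LOS} (where the sum is zero) and the
result for complete graphs (where $\delta(G)=n-1$). For connected graphs it also
shows that nullity $\delta(G)$ in Hall's theorem can be attained with arbitrary
distinct nonzero eigenvalues and with generic eigenvectors. The second condition
allows all the eigenvalues to be multiple: the set $\{0,1\}$ in
Theorem~\ref{thm:LOS} may be replaced by $\{0,1,\dots,m\}$ once
$\delta(G)\ge100m^2$, however large the order of $G$ is.
Examples~\ref{ex:band} and~\ref{ex:cliques} address the sharpness of the two
conditions.

Section~\ref{sec:app} concerns $q(G)$, the least number of distinct eigenvalues of
a matrix in $S(G)$. We obtain $q(G)=O(|G|/\sqrt{\delta(G)})$, and we widen the
range of the bounds for joins of connected graphs in~\cite{LOS2,Bordering}.

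\bigskip
Our notation is as follows. We put $[n]=\{1,\dots,n\}$, write $\e_i$ for the
standard basis vectors, and write $\lambda^{(m)}$ for $m$ copies of $\lambda$. The
submatrix of $A$ with rows $X$ and columns $Y$ is $A[X,Y]$, and $A[X]=A[X,X]$;
subvectors are written $\xx[X]$. The empty matrix is invertible, with
determinant~$1$. The subgraph of $G$ induced by $X$ is $G[X]$, and $G\vee H$ is the
join of $G$ and $H$. The closure $\Sc(G)$ of $S(G)$ consists of the symmetric
matrices that vanish at the non-edges of $G$. Analytic always means real analytic.
We use repeatedly that on a connected analytic manifold, finitely many analytic
functions, none identically zero, are simultaneously nonzero at some point.

\section{Generic realisability of multiple eigenvalues}

We will place one copy of each eigenvalue on a connected set of vertices $B$, and
obtain the remaining copies of the $j$th eigenvalue by attaching a set $T_j$ to $B$
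with small weights. Theorem~\ref{thm:criterion} gives a condition on each $T_j$
separately under which this succeeds. We then find such sets in graphs of given
minimum degree.

Until the end of the proof of Theorem~\ref{thm:criterion}, fix distinct real
numbers $\lambda_1,\dots,\lambda_r$, a graph $G$, and a set $B=[r]\subseteq V(G)$
with $G[B]$ connected. For $U\in SO(r)$ put
$A_U:=U\diag(\lambda_1,\dots,\lambda_r)U\trans$. We begin with an isospectral
manifold for $G[B]$; for paths, such manifolds were studied by Tomei~\cite{Tomei}.

\begin{lemma}\label{lem:manifold}
There is a connected analytic submanifold $\mc U$ of $SO(r)$ such that
$A_U\in\Sc(G[B])$ for all $U\in\mc U$, and:
\begin{enumerate}
\item\label{U:perm} $\mc U$ contains every signed permutation matrix $P\in SO(r)$;
\item\label{U:sign} $UD\in\mc U$ for all $U\in\mc U$ and all diagonal $D\in SO(r)$;
\item\label{U:curve} for $P$ as in \ref{U:perm} and $x\in\R^{E(G[B])}$, there is a
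continuous curve $U(t)$ in $\mc U$, defined for small $|t|$, with $U(0)=P$ and
$A_{U(t)}(a,b)=tx_{ab}$ for every edge $ab$ of $G[B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ send $U\in SO(r)$ to the entries of $A_U$ at the non-edges of $G[B]$. The
zeros of $F$ at which its derivative is surjective form an analytic
manifold~$\mc V$. For skew-symmetric $\Omega$, the derivative of $A_U$ in the
direction $\Omega U$ is $\Omega A_U-A_U\Omega$. Hence the derivative of $F$ is
surjective at $U$ exactly when no nonzero symmetric matrix supported on the
non-edges commutes with $A_U$.

Let $R_{ab}(\theta)$ be the rotation through $\theta$ in the coordinate plane of an
edge $ab$, and let $P$ be as in \ref{U:perm}. For $U=R_{ab}(\theta)P$, every
polynomial in $A_U$ is supported on the diagonal and the edge $ab$. Since $A_U$ has
distinct eigenvalues, it commutes only with such polynomials, so $U\in\mc V$. Thus
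$P$ and $R_{ab}(\pi/2)P$ lie in the same component of $\mc V$. As $G[B]$ is
connected, the permutations underlying the matrices $R_{ab}(\pi/2)$ generate the
symmetric group, and the squares of these matrices generate all diagonal matrices
in $SO(r)$. So the component $\mc U$ of $\mc V$ containing $I$
satisfies~\ref{U:perm}.

We have $A_{UD}=A_U$, so right multiplication by $D$ permutes the components
of~$\mc V$. It takes $I$ to $D\in\mc U$, which gives \ref{U:sign}. Finally, $A_P$ is
diagonal with distinct diagonal entries, so the map sending $U$ to all the entries
of $A_U$ above the diagonal has invertible derivative at $P$. The inverse function
theorem gives \ref{U:curve}.
\end{proof}

Let $T\subseteq V(G)\setminus B$ be linearly ordered. For $v\in T$, write
$w\prec v$ if $w\in B$ or if $w$ precedes $v$ in $T$. We call
$N\in\Sc(G[B\cup T])$ \emph{regular}, with \emph{root} $\rho\in B$, if
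\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
\item\label{R1} $N[B\setminus\{\rho\}]$ is invertible and $\rank N=r-1$; and
\item\label{R2} for each $v\in T$, column $v$ of $N$ is nonzero, and the columns
indexed by $W_N(v):=\{w\prec v:N(w,v)=0\}$ are linearly independent.
\end{enumerate}
Condition \ref{R2} is adapted from Hall's upper-zero generic matrices~\cite{Hall}.
We call $T$ \emph{attachable} to $B$ if a regular matrix exists for some ordering
and some root. The empty set is attachable. The definition makes no reference to
$\lambda_1,\dots,\lambda_r$, and our next task is to bring in these eigenvalues.

\begin{lemma}\label{lem:family}
Let $T$ be attachable to $B$ and let $j\in[r]$. For some $p\ge0$ there is an
analytic map $N:\mc U\times\R^p\to\Sc(G[B\cup T])$ with
$N(U,\xi)[B]=A_U-\lambda_jI$, such that:
\begin{enumerate}
\item\label{N:reg} $N(U,\xi)$ is regular off the zero set of an analytic function
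$\Pi\not\equiv0$;
\item\label{N:gen} for $v\in T$ and $\yy\in\R^r\setminus\R\e_j$, the function
$N(U,\xi)[v,B]\,U\yy$ is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_0$ be regular with root $\rho$, and put $B':=B\setminus\{\rho\}$ and
$W(v):=W_{N_0}(v)$. By \ref{R1}, the rows indexed by $B'$ span the row space of
$N_0$, and
\begin{equation}\label{eq:N0}
N_0(w,v)=N_0[w,B']\,N_0[B']^{-1}N_0[B',v]\qquad(v,w\in B\cup T).
\end{equation}
By \ref{R2}, for each $v\in T$ we have $N_0[B',v]\ne\0$, and there is
$\alpha_v\subseteq B'$ with $N_0[\alpha_v,W(v)]$ square and invertible.

\emph{Step 1: a polynomial parametrisation.} We add one vertex at a time, as
in~\cite{LSS,Hall}. Take variables $d_a$ for $a\in B'$, $x_{ab}$ for
$ab\in E(G[B])$, and $\xi_{v,a}$ for $v\in T$ and $a\in B'\setminus\alpha_v$. Put
$x_{ab}=0$ at non-edges. Let $K$ be the symmetric matrix indexed by $B'$ with
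diagonal entries $d_a$ and off-diagonal entries $x_{ab}$. Let $\cc_a:=K\e_a$ for
$a\in B'$, and $\cc_\rho:=(x_{a\rho})_{a\in B'}$.

For each $v\in T$ in turn, let $L_v$ be the matrix with columns $\cc_w$,
$w\in W(v)$. Let $\Delta_v$ be its minor on the rows $\alpha_v$, and let
$\Delta_v^{i,a}$ be that minor with row $i$ replaced by row $a$ of $L_v$. Define
vectors indexed by $B'$ by
\begin{align*}
\zz_v(a)&:=\Delta_v\xi_{v,a}&&(a\in B'\setminus\alpha_v),\\
\zz_v(i)&:=-\sum_{a\in B'\setminus\alpha_v}\Delta_v^{i,a}\xi_{v,a}&&(i\in\alpha_v),
\end{align*}
and $\cc_v:=K\zz_v$. For $w\prec v$ or $w=v$, put $n_{wv}:=\cc_w\trans\zz_v$.
Cramer's rule gives $L_v\trans\zz_v=\0$, so $n_{wv}=0$ for $w\in W(v)$. Set
\[
\Pi:=\det K\prod_{v\in T}\Big(\Delta_v\prod_{w\prec v,\ w\notin W(v)}n_{wv}\Big).
\]

This polynomial is nonzero. Indeed, give $d$ and $x$ their values in $N_0$, and
suppose inductively that $\cc_w=N_0[B',w]$ for $w\prec v$. Then $\Delta_v\ne0$, so
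the $\xi_{v,a}$ can be chosen to make $\zz_v$ agree with $K^{-1}N_0[B',v]$ outside
$\alpha_v$. By \eqref{eq:N0} both vectors lie in $\ker L_v\trans$, so they are
equal. Hence $\cc_v=N_0[B',v]$ and $n_{wv}=N_0(w,v)$, and $\Pi\ne0$ at the
resulting point.

\emph{Step 2: homogeneity.} Grade the polynomial ring by $\mathbb Z^{B'}$, giving
$d_a$, $x_{ab}$ and $\xi_{v,a}$ the weights $2\e_a$, $\e_a+\e_b$ and $-\e_a$
respectively, where in this step $\e_\rho$ is read as $\0$. Put $\omega_b:=\e_b$
for $b\in B$, and
$\omega_v:=\sum_{i\in\alpha_v}\e_i+\sum_{w\in W(v)}\omega_w$ for $v\in T$. By
induction along $T$, the polynomials $\Delta_v$, $\zz_v(a)$, $\cc_w(a)$ and
$n_{wv}$ are homogeneous of weights $\omega_v$, $\omega_v-\e_a$, $\omega_w+\e_a$
and $\omega_w+\omega_v$. As $\det K$ is homogeneous, so is $\Pi$.

For a nonzero homogeneous polynomial $f$, let $s(f)$ be the least total degree in
$x$ of a term of $f$, and let $f_0$ be the sum of the terms of that degree. The
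exponents of $d$ in a term of $f$ are determined by those of $x$ and $\xi$. Hence
$f_0(d^0,x,\xi)$ is a nonzero polynomial in $(x,\xi)$ for \emph{every} nowhere-zero
$d^0\in\R^{B'}$.

\emph{Step 3: prescribing the spectrum.} Substitute $d_a=A_U(a,a)-\lambda_j$ and
$x_{ab}=A_U(a,b)$, so that our polynomials become analytic functions of $(U,\xi)$.
Let $N=N(U,\xi)$ be the symmetric matrix with $N[B]=A_U-\lambda_jI$ and with
remaining entries $n_{wv}$. It lies in $\Sc(G[B\cup T])$, since $W(v)$ contains
each non-neighbour $w\prec v$ of $v$.

Let $P\in SO(r)$ be any signed permutation matrix with $P\e_j=\pm\e_\rho$. The
value $d^0$ of $d$ at $P$ is nowhere-zero. Along the curve of
Lemma~\ref{lem:manifold}\ref{U:curve}, a nonzero homogeneous $f$ satisfies
\begin{equation}\label{eq:limit}
t^{-s(f)}f\longrightarrow f_0(d^0,x,\xi)\qquad\text{as }t\to0,
\end{equation}
and by Step 2 the limit is nonzero for suitable $x$ and $\xi$. In particular,
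$\Pi\not\equiv0$ on $\mc U\times\R^p$.

Suppose $\Pi\neq0$ at $(U,\xi)$. Since $K$ is invertible and $N[B]$ is singular,
$N(\rho,\rho)=\cc_\rho\trans K^{-1}\cc_\rho$. Thus
$N(w,v)=\cc_w\trans K^{-1}\cc_v$ for all $v,w\in B\cup T$, which gives \ref{R1}.
For $v\in T$ we have $W_N(v)=W(v)\not\supseteq B'$ and $\Delta_v\ne0$, which gives
\ref{R2}. This proves \ref{N:reg}.

For \ref{N:gen}, put $\bb:=N[B,v]$. Extending $\zz_v$ by a zero at $\rho$, we have
$\bb=(A_U-\lambda_jI)\zz_v$, so $\bb\trans U\e_j=0$. Choose $\ell\ne j$ with
$y_\ell\ne0$. Among the nonzero polynomials $\cc_v(a)$, $a\in B'$, choose
$f=\cc_v(a)$ with $s:=s(f)$ least, and take $P$ with $P\e_j=\pm\e_\rho$ and
$P\e_\ell=\pm\e_a$. Choose $x,\xi$ so that the limit in \eqref{eq:limit} is
nonzero. Along the curve, $\bb[B']=\cc_v=O(t^s)$ and
$\bb(\rho)=\cc_\rho\trans K^{-1}\cc_v=O(t^{s+1})$, while $U(t)\e_\ell\to\pm\e_a$.
So $t^{-s}\bb\trans U(t)\e_\ell$ has a nonzero limit, and
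$\bb\trans U\e_\ell\not\equiv0$.

Finally, let $D$ be the diagonal matrix that negates coordinates $j$ and $\ell$.
Then $UD\in\mc U$, the vector $\bb$ is the same at $(U,\xi)$ and at $(UD,\xi)$, and
\[
\bb\trans U\yy-\bb\trans UD\yy=2y_\ell\,\bb\trans U\e_\ell\not\equiv0.
\]
Hence $\bb\trans U\yy\not\equiv0$.
\end{proof}

We recall some facts about Schur complements. Let $M$ be symmetric, with index set
partitioned as $R\cup S$ and with $M[R]$ invertible. Its Schur complement onto $S$
is $M[S]-M[S,R]M[R]^{-1}M[R,S]$. If this vanishes, then the columns of
\begin{equation}\label{eq:kernel}
V=\begin{pmatrix}-M[R]^{-1}M[R,S]\\ I\end{pmatrix}
\end{equation}
are a basis of $\ker M$, and the derivative of the Schur complement at $M$ is
$H\mapsto V\trans HV$.

\begin{lemma}\label{lem:glue}
Let $V(G)$ be the disjoint union of $B,T_1,\dots,T_r$. Let $U\in\mc U$ have columns
$\uu_1,\dots,\uu_r$, with $U\circ U$ invertible, and suppose that
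\[
N_j=\begin{pmatrix}A_U-\lambda_jI&C_j\\ C_j\trans&Z_j\end{pmatrix}
\in\Sc(G[B\cup T_j])
\]
is regular for each $j\in[r]$. For all small $\epsilon>0$ there is
$A_\epsilon\in\Sc(G)$ with the SSP such that, for each $j$:
\begin{enumerate}
\item\label{G:mult} the $\lambda_j$-eigenspace of $A_\epsilon$ has dimension
$1+|T_j|$, and projects onto $\R^{T_j}$;
\item\label{G:vec} this eigenspace contains a unit vector $\ww_j$ such that, as
$\epsilon\to0$,
\[
\ww_j[B]\to\uu_j,\qquad
\epsilon^{-1}\ww_j[T_\ell]\to(\lambda_j-\lambda_\ell)^{-1}C_\ell\trans\uu_j
\quad(\ell\ne j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be the affine space of tuples $\theta=(A',(C_j'),(Z_j'))$ in which
$A'-A_U$ is diagonal, $C'_j$ vanishes wherever $C_j$ does, and $Z'_j$ is symmetric
and vanishes at the off-diagonal zeros of $Z_j$. Let
$\theta_0:=(A_U,(C_j),(Z_j))$. Define
\[
A(\epsilon,\theta):=\begin{pmatrix}
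A'&\epsilon C'_1&\cdots&\epsilon C'_r\\
\epsilon {C'_1}\trans&\lambda_1I+\epsilon^2Z'_1&&0\\
\vdots&&\ddots&\\
\epsilon {C'_r}\trans&0&&\lambda_rI+\epsilon^2Z'_r
\end{pmatrix}\in\Sc(G).
\]
Near $(0,\theta_0)$, put
$\Gamma_{j\ell}:=((\lambda_j-\lambda_\ell)I-\epsilon^2Z'_\ell)^{-1}$ for
$\ell\ne j$, and
\[
N_j(\epsilon,\theta):=\begin{pmatrix}
A'-\lambda_jI+\epsilon^2\sum_{\ell\ne j}C'_\ell\Gamma_{j\ell}{C'_\ell}\trans&C'_j\\
{C'_j}\trans&Z'_j\end{pmatrix}.
\]
Let $\rho_j$ be the root of $N_j$, and let $\Phi_j(\epsilon,\theta)$ be the Schur
complement of $N_j(\epsilon,\theta)$ onto $S_j:=\{\rho_j\}\cup T_j$. Eliminating
first the sets $T_\ell$, $\ell\ne j$, and then $B\setminus\{\rho_j\}$, we see that
the Schur complement of $A(\epsilon,\theta)-\lambda_jI$ onto $S_j$ is
\begin{equation}\label{eq:schur}
(1\oplus\epsilon I)\,\Phi_j(\epsilon,\theta)\,(1\oplus\epsilon I).
\end{equation}
The map $\Phi=(\Phi_1,\dots,\Phi_r)$, with values in tuples of symmetric matrices,
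is smooth near $(0,\theta_0)$ and vanishes at that point by \ref{R1}.

We claim that $\partial_\theta\Phi(0,\theta_0)$ is surjective. Let $(Y_j)$ be a
tuple of symmetric matrices orthogonal to its image. Put $X_j:=V_jY_jV_j\trans$,
where $V_j$ is the basis \eqref{eq:kernel} of $\ker N_j$, so that $N_jX_j=0$.
Varying $C'_j$ and $Z'_j$ shows that, for $v\in T_j$, we have $X_j(v,v)=0$, and
$X_j(w,v)=0$ whenever $w\prec v$ and $w\notin W_{N_j}(v)$. Suppose that $v$ is the
last vertex of $T_j$ at which $X_j$ has a nonzero column. By the symmetry of $X_j$,
that column is supported on $W_{N_j}(v)$. It also lies in $\ker N_j$, contrary to
\ref{R2}. So $X_j$ is supported on $B\times B$. Now $(A_U-\lambda_jI)X_j[B]=0$
gives $X_j[B]=\beta_j\uu_j\uu_j\trans$ for some $\beta_j\in\R$. Varying the
diagonal of $A'$ shows that $\sum_j\beta_j\,\uu_j\circ\uu_j=\0$. Since $U\circ U$
is invertible, all $\beta_j$, and hence all $Y_j$, are zero. This proves the claim.

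By the implicit function theorem there is a smooth curve $\theta(\epsilon)$ in
$\Theta$ with $\theta(0)=\theta_0$ and $\Phi(\epsilon,\theta(\epsilon))=0$. For
small $\epsilon$, the derivative $\partial_\theta\Phi$ remains surjective and the
nonzero entries of $\theta_0$ remain nonzero. Put
$A_\epsilon:=A(\epsilon,\theta(\epsilon))$. Then \ref{G:mult} follows from
\eqref{eq:kernel} and \eqref{eq:schur}. The dimensions in \ref{G:mult} sum to
$|G|$, so $A_\epsilon$ has no other eigenvalues.

To verify the SSP, let $\widehat V_j$ be the basis \eqref{eq:kernel} of
$\ker(A_\epsilon-\lambda_jI)$. Let $\mc H$ be the image of the derivative of
$\theta\mapsto A(\epsilon,\theta)$. Matrices in $\mc H$ are supported on the
diagonal and the nonzero positions of $A_\epsilon$. By \eqref{eq:schur} and the
surjectivity of $\partial_\theta\Phi$, the map
$H\mapsto(\widehat V_j\trans H\widehat V_j)_j$ is surjective on $\mc H$. A
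symmetric matrix commuting with $A_\epsilon$ has the form
$X=\sum_j\widehat V_jY_j\widehat V_j\trans$ with $Y_j$ symmetric. If
$A_\epsilon\circ X=I\circ X=0$, then
$\sum_j\tr(Y_j\widehat V_j\trans H\widehat V_j)=\tr(XH)=0$ for all $H\in\mc H$.
Hence $X=0$.

It remains to prove \ref{G:vec}. The rows of $N_j$ indexed by $B$ span its row
space, so $(\uu_j,\0)\in\ker N_j$. By \eqref{eq:kernel}, there is a unique vector
$(\xx_\epsilon,\0)\in\ker N_j(\epsilon,\theta(\epsilon))$ agreeing with it on
$S_j$, and $\xx_\epsilon\to\uu_j$. The vector equal to $\xx_\epsilon$ on $B$, to
$\0$ on $T_j$, and to $\epsilon\Gamma_{j\ell}{C'_\ell}\trans\xx_\epsilon$ on
$T_\ell$ for $\ell\neq j$ is a $\lambda_j$-eigenvector of $A_\epsilon$. Its norm
tends to $1$, and normalising it gives $\ww_j$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $V(G)$ be the disjoint union of $B,T_1,\dots,T_r$, where $|B|=r$, the graph
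$G[B]$ is connected, and each $T_j$ is attachable to $B$. Put $m_j:=1+|T_j|$. Then
for any distinct $\lambda_1,\dots,\lambda_r$, the multiset
$\{\lambda_1^{(m_1)},\dots,\lambda_r^{(m_r)}\}$ is generically realisable for $G$
with the SSP.
\end{theorem}

\begin{proof}
Let $D:=\bigoplus_j\lambda_jI_{m_j}$, and let $\mc Y$ be a finite set of nonzero
vectors in $\R^{|G|}$. Split each $\yy\in\mc Y$ into blocks $\yy_j\in\R^{m_j}$. Put
$J:=\{j:m_j=1\}$, and let $\mc Y_0$ consist of those $\yy\in\mc Y$ with $\yy_j=\0$
for all $j\notin J$. For $j\in J$ the block $\yy_j$ is a scalar $y_j$.

Apply Lemma~\ref{lem:family} to each pair $(T_j,j)$, obtaining maps
$N_j(U,\xi_j)$ and functions $\Pi_j$, and put $C_j:=N_j[B,T_j]$. On the connected
analytic manifold $\mc U\times\prod_j\R^{p_j}$, consider $\det(U\circ U)$, the
functions $\Pi_j$, and all entries of
\[
\uu_j,\qquad C_\ell\trans\uu_j\ \ (\ell\ne j),\qquad
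\sum_{j\in J}y_j\uu_j,\qquad
C_\ell\trans\sum_{j\in J}\frac{y_j\uu_j}{\lambda_j-\lambda_\ell}\ \ (\ell\notin J),
\]
where $\uu_j=U\e_j$ and $\yy\in\mc Y_0$. By Lemma~\ref{lem:manifold}\ref{U:perm}
and Lemma~\ref{lem:family}, none of these is identically zero. Choose a point at
which all are nonzero, and apply Lemma~\ref{lem:glue}. For sufficiently small
$\epsilon>0$, no eigenspace of $A_\epsilon$ lies in a coordinate hyperplane, and
$\sum_{j\in J}y_j\ww_j$ is nowhere-zero for every $\yy\in\mc Y_0$.

Let the columns of $Q_j$ be an orthonormal basis of the $\lambda_j$-eigenspace,
with $Q_j=\ww_j$ for $j\in J$. No $Q_j$ has a zero row. For $R_j\in SO(m_j)$, the
orthogonal matrix $Q:=(Q_1R_1\ \cdots\ Q_rR_r)$ satisfies $QDQ\trans=A_\epsilon$,
and $Q\yy$ is nowhere-zero for $\yy\in\mc Y_0$. Any other $\yy\in\mc Y$ has
$\yy_j\ne\0$ for some $j$ with $m_j\ge2$. Since $SO(m_j)$ is transitive on the unit
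sphere, each entry of $Q\yy$ is then a non-constant analytic function on the
connected manifold $\prod_jSO(m_j)$. So we can choose the $R_j$ to make $Q\yy$
nowhere-zero for all $\yy\in\mc Y$.

By Theorem~\ref{thm:ssp}, there are matrices $A\in S(G)$ with the SSP and the same
spectrum arbitrarily close to $A_\epsilon$. As $A\to A_\epsilon$, the spectral
projections converge. Projecting the columns of $Q$ onto the corresponding
eigenspaces of $A$ and orthonormalising gives orthogonal matrices $Q'\to Q$ with
$Q'D{Q'}\trans=A$. For $A$ close enough to $A_\epsilon$, every $Q'\yy$ is
nowhere-zero.
\end{proof}

We now look for attachable sets. A labelling $V(G)=[n]$ is \emph{greedy} if each
vertex $i$ has at least as many neighbours in $[i-1]$ as any vertex $j>i$ has.
Choosing the vertices one at a time shows that every graph has such a labelling.
The next lemma is essentially Hall's theorem~\cite{Hall}, and the use of greedy
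labellings is his idea. His proof tracks leading monomials; we include a direct
limiting argument.

\begin{lemma}\label{lem:greedy}
Let $G$ be greedily labelled by $[n]$, let $n-\delta(G)\le d\le n$, and put
$W_j:=\{i<j:ij\notin E(G)\}$. There are nonzero $\vv_1,\dots,\vv_n\in\R^d$ such
that $\vv_1,\dots,\vv_d$ is a basis and, for each $j$, the vectors $\vv_i$,
$i\in W_j$, are linearly independent and
\begin{equation}\label{eq:faithful}
\{i<j:\vv_i\trans\vv_j=0\}=W_j.
\end{equation}
\end{lemma}

\begin{proof}
Call $X=\{i_1<\dots<i_s\}\subseteq[n]$ \emph{admissible} if $s\le d$ and
$|W_{i_p}|<p$ for all $p\in[s]$. The set $[d]$ is admissible, and so is every
initial segment of an admissible set. Greediness says that
$|W_i|\le|W_j\cap[i-1]|$ for $i<j$. Also $|W_j|\le n-1-\delta(G)<d$. Consequently
$W_j$ is admissible, as is $W_j\cup\{i\}$ for each $i<j$.

Let $E_s$ be the span of $\e_1,\dots,\e_s$. Measure the distance between subspaces
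by the operator norm of the difference of their orthogonal projections. We prove
the following by induction on $j$; the case $j=n$ gives the lemma.

\emph{For every $\epsilon>0$ there are nonzero $\vv_1,\dots,\vv_j$ satisfying
\eqref{eq:faithful} at each index up to $j$, such that each admissible
$X\subseteq[j]$ indexes independent vectors whose span is within $\epsilon$ of
$E_{|X|}$.}

There is nothing to prove for $j=0$. For $j\ge1$, put $k:=|W_j|$ and
$\bg:=\sum_{p=k+1}^dt^p\e_p$. For $k<s\le d$ and $t>0$ we have
\[
E_{s-1}+\R\bg=E_{s-1}+\R(\e_s+t\e_{s+1}+\dots+t^{d-s}\e_d).
\]
Fix $t$ so small that this space is within $\epsilon/2$ of $E_s$ for all such $s$.
Now take $\vv_1,\dots,\vv_{j-1}$ from the inductive hypothesis, with a tolerance
$\eta<\epsilon$ to be chosen, and let $L$ be the span of the $\vv_i$, $i\in W_j$.
Since $\bg\perp E_k$, the distance from $\bg$ to $L^\perp$ is at most
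$\eta\|\bg\|$. For $i\in[j-1]\setminus W_j$ we have $\vv_i\notin L$, because
$W_j\cup\{i\}$ is admissible. So we can choose a nonzero $\vv_j\in L^\perp$ within
$2\eta\|\bg\|$ of $\bg$ that is orthogonal to none of these $\vv_i$. This gives
\eqref{eq:faithful}.

Let $X\subseteq[j]$ be admissible, with $j\in X$ and $|X|=s$. Then $k<s\le d$. As
$\eta\to0$, the span indexed by $X\setminus\{j\}$ tends to $E_{s-1}$, while
$\vv_j\to\bg\notin E_{s-1}$. So the vectors indexed by $X$ are eventually
independent, and their span tends to $E_{s-1}+\R\bg$. A sufficiently small $\eta$
works for all of the finitely many sets $X$.
\end{proof}

Highly connected subgraphs give a second supply of attachable sets.

\begin{lemma}\label{lem:connected}
Let $G[B]$ be connected, and let $F$ be an $m$-connected subgraph of $G[B]$, where
$m\ge1$. If $T\subseteq V(G)\setminus B$ has fewer than $m$ vertices, each with at
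least $m$ neighbours in $F$, then $T$ is attachable to $B$.
\end{lemma}

\begin{proof}
Adding a vertex with at least $m$ neighbours preserves $m$-connectedness, so
$G[V(F)\cup T]$ is $(|T|+1)$-connected. Apply Theorem~\ref{thm:LSS} to this graph
with $d=|F|-1$. Let $N$ be the direct sum of the Gram matrix of the resulting
vectors and the identity matrix on $B\setminus V(F)$. Then \ref{R1} holds with any
root in $V(F)$. For $v\in T$ the vector $\vv_v$ is nonzero, so the vectors $\vv_w$
orthogonal to it lie in a hyperplane. There are therefore fewer than $d$ of them,
and they are independent. Thus \ref{R2} holds for any ordering of $T$.
\end{proof}

To find such subgraphs we use Mader's theorem: a graph of average degree at least
$4m$, where $m\ge1$, has an $(m+1)$-connected subgraph (\cite{Mader}; see
\cite[Theorem~1.4.3]{Diestel}).

\begin{lemma}\label{lem:cover}
Let $m\in\bN$, and let $G$ be a connected graph of order $n$ with
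$\delta(G)\ge100m^2$. There are a set $B_0\subseteq V(G)$ and $m$-connected
subgraphs $F_1,\dots,F_s$ of $G[B_0]$ such that $G[B_0]$ is connected, each vertex
outside $B_0$ has at least $m$ neighbours in some $F_i$, and $|B_0|+ms\le n/m$.
\end{lemma}

\begin{proof}
We start with the usual random construction of a dominating set. Select vertices
independently with probability $1/(8m)$. The number $Y$ of selected neighbours of a
given vertex satisfies
\[
\Pr(Y<4m)\le3^{4m}\,\mathbb E(3^{-Y})
\le81^m\Big(1-\frac1{12m}\Big)^{100m^2}
\le\big(81e^{-25/3}\big)^m\le\frac1{24m},
\]
since $81e^{-25/3}<1/50$. Add to the selected vertices all those with $Y<4m$.
Taking expectations, we find a set $S$ with $|S|\le n/(6m)$ such that each vertex
outside $S$ has at least $4m$ neighbours in $S$.

Call an $m$-connected graph with at least $2m$ vertices a \emph{cluster}. Begin
with $X=S$. As long as some vertex outside $X$ has fewer than $m$ neighbours in
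every cluster contained in $G[X]$, add one such vertex to $X$. Suppose that $|S|$
vertices have been added. The bipartite graph of edges between them and $S$ has
average degree at least $4m$, so it has an $(m+1)$-connected subgraph $H$. Being
bipartite, $H$ has at least $2m+2$ vertices. If $v$ is the last vertex of $H$ that
was added, then $H-v$ is a cluster which was present before $v$ and contains more
than $m$ neighbours of $v$, a contradiction. Hence the process ends with
$|X|\le2|S|$, and each $v\notin X$ then has at least $m$ neighbours in a cluster
$H_v\subseteq G[X]$.

Next we claim that a non-empty family of clusters whose union has $h$ vertices can
be partitioned into at most $(h-m)/m$ subfamilies, each with $m$-connected union.
We use induction on the size of the family. If the whole union is $m$-connected,
the claim holds because $h\ge2m$. Otherwise, deleting some set $Z$ of fewer than
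$m$ vertices disconnects the union. What remains of each cluster is non-empty and
lies in a single component, and each component meets a cluster. So the family
splits into two non-empty subfamilies whose unions meet only within $Z$. The orders
of these unions satisfy $(h_1-m)+(h_2-m)\le h-m$, and the claim follows. Applied to
the clusters $H_v$, it gives $m$-connected graphs $F_1,\dots,F_s\subseteq G[X]$
with $ms\le2|S|$ such that each $H_v$ lies in some $F_i$.

Finally, if a dominating set in a connected graph induces a disconnected subgraph,
then two of its components are at distance at most three, and can be joined by
adding at most two vertices. So $S$ lies in a connected dominating set $S'$ with
$|S'|\le3|S|$. Put $B_0:=X\cup S'$. Then $G[B_0]$ is connected, and
$|B_0|+ms\le4|S|+2|S|\le n/m$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph of order $n\ge2$, and let
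$\sigma=\{\lambda_1^{(m_1)},\dots,\lambda_r^{(m_r)}\}$, where the $\lambda_j$ are
distinct real numbers and the $m_j$ are positive integers with sum $n$. Suppose
that either
\begin{enumerate}
\item\label{M:a} $n-r<\delta(G)$, or
\item\label{M:b} $100m_j^2\le\delta(G)$ for all $j\in[r]$.
\end{enumerate}
Then $\sigma$ is generically realisable for $G$ with the SSP.
\end{theorem}

\begin{proof}
In each case we construct a partition as in Theorem~\ref{thm:criterion}.

Assume \ref{M:a}. Label $G$ greedily and put $B:=[r]$. As $G$ is connected, each
vertex $i>1$ has a neighbour in $[i-1]$, so $G[B]$ is connected. Partition the
other vertices arbitrarily into sets $T_j$ of sizes $m_j-1$, ordered by their
labels. Apply Lemma~\ref{lem:greedy} with $d=r-1\ge n-\delta(G)$. The Gram matrix
$N$ of the vectors indexed by $B\cup T_j$ has rank $r-1$, with the first $r-1$ of
these vectors forming a basis. Its diagonal is nowhere-zero, and
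$W_N(v)\subseteq W_v$ for $v\in T_j$. So $N$ is regular with root $r$, and $T_j$ is
attachable.

Assume \ref{M:b}, and apply Lemma~\ref{lem:cover} with $m:=\max_jm_j$. Partition
$V(G)\setminus B_0$ into classes $R_1,\dots,R_s$ so that each vertex of $R_i$ has
at least $m$ neighbours in $F_i$. Choose disjoint sets $T_1,T_2,\dots$ in turn, with
$|T_j|=m_j-1$ and with each $T_j$ inside one class. If some $T_j$ could not be
chosen, then $m_j\ge2$ and each class would have fewer than $m$ unused vertices.
This would give
\[
\sum_{i<j}(m_i-1)\ge n-|B_0|-ms\ge n-\frac nm\ge n-r=\sum_{i=1}^r(m_i-1),
\]
which is false. So all the $T_j$ can be chosen. The set
$B:=V(G)\setminus\bigcup_jT_j$ has $r$ elements. It contains the connected
dominating set $B_0$, so $G[B]$ is connected. Each $T_j$ is attachable to $B$ by
Lemma~\ref{lem:connected}.
\end{proof}

Applying the theorem to each component, and noting that components of order one are
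trivial, we obtain the following extension of Theorem~\ref{thm:LOS}.

\begin{corollary}\label{cor:matrices}
Let $G$ have components $G_1,\dots,G_k$, and let $V=(v_{ji})$ fit $G$. Suppose that
for each $i$ with $|G_i|\ge2$,
\[
\sum_j\max\{v_{ji}-1,0\}<\delta(G_i)\qquad\text{or}\qquad
\max_jv_{ji}\le\frac{\sqrt{\delta(G_i)}}{10}.
\]
Then $V$ is a generically realisable multiplicity matrix for $G$.
\end{corollary}

\begin{remark}
In a greedy labelling, $|W_j|\le|W_n|$ for all $j$. So in Lemma~\ref{lem:greedy}
and Theorem~\ref{thm:main}\ref{M:a} we may replace $\delta(G)$ by the degree of the
last vertex in any greedy labelling. The largest such degree is the
\emph{greedegree} of~\cite{Hall}.
\end{remark}

The bound in Theorem~\ref{thm:main}\ref{M:a} is best possible for every order and
minimum degree, even if we ask for neither genericity nor the SSP.

\begin{example}\label{ex:band}
For $1\le k<n$, let $G$ be the graph on $[n]$ in which distinct $i,j$ are adjacent
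when $|i-j|\le k$. Then $G$ is connected and $\delta(G)=k$. For $A\in S(G)$, a
solution of $A\xx=\lambda\xx$ is determined recursively by its first $k$ entries,
so no multiplicity exceeds $k$. Hence a multiset with one element of multiplicity
$k+1$ and all others simple is not realisable. It has $n-r=\delta(G)$.
\end{example}

The exponent in Theorem~\ref{thm:main}\ref{M:b} cannot be lowered either.

\begin{example}\label{ex:cliques}
Let $m\ge6$, $t:=\lfloor m/2\rfloor-2$ and $s:=tm+1$. Let $G$ be the join of a
vertex $z$ with $m-1$ disjoint copies of $K_s$. Then
\[
\delta(G)=s>\frac{m(m-5)}2,\qquad |G|=mr,\quad\text{where }r:=(m-1)t+1.
\]
We show that no $A\in S(G)$ with the SSP has $r$ eigenvalues of multiplicity $m$.

Suppose $A$ is such a matrix, let $\lambda$ be an eigenvalue, and let $\mu_i$ be
its multiplicity in the principal submatrix on the $i$th copy of $K_s$. By
interlacing, $\sum_i\mu_i\ge m-1\ge5$. If the $\mu_i$ sum to at least $2$ over some
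set of copies, then $A$ has a $\lambda$-eigenvector supported on those copies,
since row $z$ imposes only one further linear condition. This cannot happen for two
disjoint sets of copies: the two eigenvectors $\xx,\yy$ would give a matrix
$\xx\yy\trans+\yy\xx\trans$ violating the SSP. It follows that some $\mu_i$ is at
least $2$ and the others sum to at most $1$, whence $\mu_i\ge m-2$. Since
$(t+1)(m-2)>s$, each copy plays this role for at most $t$ eigenvalues. So
$r\le(m-1)t$, a contradiction.
\end{example}

We have not optimised the constant $100$. Example~\ref{ex:cliques} depends on the
SSP, and we do not know whether a minimum degree linear in $\max_jm_j$ suffices for
generic realisability alone.

\section{Applications}\label{sec:app}

Our first application bounds the minimum number of distinct eigenvalues of a graph
in terms of its order and minimum degree.

\begin{corollary}
If $\delta(G)\ge100$, then
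\[
q(G)\le\left\lceil\frac{|G|}{\lfloor\sqrt{\delta(G)}/10\rfloor}\right\rceil.
\]
\end{corollary}

\begin{proof}
Put $m:=\lfloor\sqrt{\delta(G)}/10\rfloor$. Some matrix with $\lceil|G|/m\rceil$
rows and entries in $\{0,\dots,m\}$ fits $G$, and Corollary~\ref{cor:matrices}
applies to it.
\end{proof}

Now let $G$ and $H$ be connected. It was shown in~\cite{LOS2} that $q(G\vee H)=2$
if their orders differ by at most two. Abiad et al.~\cite[Theorem~2.2]{Bordering}
extended this to $q(G\vee H)\le k+1$ for $|G|\le|H|\le k|G|+k+1$. Using
Theorem~\ref{thm:main} in their construction, we can replace the final $1$ by
$\delta(H)$.

\begin{theorem}\label{thm:join}
Let $G$ and $H$ be connected graphs and let $k\in\bN$. If
\[
|G|\le|H|\le k|G|+k+\delta(H),
\]
then $q(G\vee H)\le k+1$. In particular, $q(G\vee H)=2$ whenever
$0\le|H|-|G|\le\delta(H)+1$.
\end{theorem}

\begin{proof}
We may assume $|H|\ge2$. Put $n:=|G|$, and write $|H|=k_0+k_1+\dots+k_n$ with
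$0\le k_0\le k+\delta(H)$ and $1\le k_i\le k$ for $i\in[n]$. Fix
$\lambda_1<\dots<\lambda_{k+1}$. For $i\in[n]$, let $D_i$ be a diagonal matrix of
order $k_i$ whose entries strictly interlace $\lambda_1,\dots,\lambda_{k_i+1}$. By
the converse of Cauchy's interlacing theorem~\cite[Section~4.3]{HJ}, these
$k_i+1$ numbers are the eigenvalues of a matrix
\[
M_i=\begin{pmatrix}a_i&\bb_i\trans\\ \bb_i&D_i\end{pmatrix}.
\]
Here $\bb_i\neq\0$ and $a_i=\lambda_1+\dots+\lambda_{k_i+1}-\tr D_i$. Choose the
$D_i$ so that all their diagonal entries are distinct and $a_1,\dots,a_n$ are
distinct. Let $D_0$ be a diagonal matrix of order $k_0$ whose diagonal entries lie
in $\{\lambda_1,\dots,\lambda_{k+1}\}$ and take $\min\{k_0,k+1\}$ different values.
Then $M_1\oplus\dots\oplus M_n\oplus D_0$ has at most $k+1$ distinct eigenvalues,
and is permutationally similar to
\[
M=\begin{pmatrix}D_G&Y\trans\\ Y&D_H\end{pmatrix},
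\]
where $D_G=\diag(a_1,\dots,a_n)$, $D_H=D_1\oplus\dots\oplus D_n\oplus D_0$, and $Y$
has no zero column.

The number of distinct eigenvalues of $D_H$ is
$|H|-\max\{k_0-k-1,0\}>|H|-\delta(H)$. By Theorem~\ref{thm:main}\ref{M:a}, there is
an orthogonal $V$ with $VD_HV\trans\in S(H)$ and $VY$ nowhere-zero. By
Theorem~\ref{thm:LOS}, there is an orthogonal $U$ with $UD_GU\trans\in S(G)$ and
$U(VY)\trans$ nowhere-zero. Hence $(U\oplus V)M(U\oplus V)\trans\in S(G\vee H)$.
The last assertion is the case $k=1$, since a graph with an edge has $q\ge2$.
\end{proof}

\end{document}
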